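\documentclass[a4paper, 10pt]{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Bpm}{\mathcal B_{\pm}}
\newcommand{\Lpm}{\mathcal L_{\pm}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\renewcommand{\t}{\, | \,}

\numberwithin{equation}{section}

\begin{document}

\title[Minimal distances and the Characterization Problem]{Minimal distances and the Characterization Problem \\ for plus-minus weighted zero-sum sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite abelian group and let $\Bpm(G)$ be the monoid of plus-minus weighted zero-sum sequences over $G$. We determine the largest minimal distance of $\Bpm(G)$ for every $G$, thereby settling the case of even order. We then prove that the system of sets of lengths of $\Bpm(G)$ determines $G$ as soon as $\exp(G)$ is large in terms of $|G|/\exp(G)$. In particular, the Characterization Problem for these monoids has an affirmative answer for almost all finite abelian groups.
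\end{abstract}

\maketitle

\section{Introduction and Main Results} \label{1}

All monoids in this paper are commutative and cancellative. Let $H$ be a monoid in which every non-unit is a product of atoms. The set of lengths $\mathsf L(a)$ of $a \in H$ consists of all $k$ such that $a$ is a product of $k$ atoms (with $\mathsf L(a)=\{0\}$ for units), and $\mathcal L(H)$ denotes the family of all these sets. Since $\mathsf L(a)+\mathsf L(b) \subset \mathsf L(ab)$, one set of lengths with two elements already produces arbitrarily long ones. If $H$ is finitely generated, then long sets of lengths are periodic apart from bounded initial and end parts. Their differences can be chosen in the set $\Delta^*(H)$ of minimal distances, whose definition is recalled in Section \ref{2}.

Let $G$ be an additive finite abelian group. A sequence $g_1 \cdot \ldots \cdot g_\ell$ over $G$ is a {\it plus-minus weighted zero-sum sequence} if $\pm g_1 \pm \ldots \pm g_\ell=0$ for some choice of signs. These sequences form a monoid $\Bpm(G)$, and we write $\Lpm(G)=\mathcal L(\Bpm(G))$. This monoid governs the factorizations of norms of algebraic integers in quadratic fields (\cite{BMOS, GHKZ}). It is not transfer Krull unless $G$ is an elementary $2$-group (\cite[Corollary 3.5]{FGRZ}), so results on Krull monoids do not carry over to it.

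We call $G$ {\it characterized} if every finite abelian group $G'$ with $\Lpm(G')=\Lpm(G)$ is isomorphic to $G$. The Characterization Problem asks which groups are characterized. It was posed by Geroldinger, Halter-Koch, and Zhong \cite[Problem 6.11]{GHKZ}, who proposed the study of $\Delta^*(\Bpm(G))$ as the way to approach it. Apart from very small exceptions, cyclic groups of odd order (\cite[Theorem 4.6]{FGRZ}) and elementary $p$-groups with $p$ odd (\cite{MOS}) are characterized. Merito, Ordaz, and Schmid \cite{MOS} proved that $\max \Delta^*(\Bpm(G))=\exp(G)-2$ if $|G|>1$ is odd. For even order they showed that this maximum can exceed its unweighted counterpart, and to our knowledge its value has remained unknown.

To state our results, let $2a_1 \t \ldots \t 2a_s$ be the even invariant factors of $G$, where $s \ge 0$. Let $a_0$ be the largest odd invariant factor, with $a_0=1$ if there is none. Then
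\begin{equation} \label{eq:G}
G \cong \mathsf Q(G) \oplus C_{a_0} \oplus C_{2a_1} \oplus \ldots \oplus C_{2a_s} \,, \qquad \exp(\mathsf Q(G)) \t a_0 \t a_1 \t \ldots \t a_s \,,
\end{equation}
with a group $\mathsf Q(G)$ of odd order. We set $\mathsf a(G)=a_0+a_1+\ldots+a_s$.

\begin{theorem} \label{1.1}
Let $G$ be a finite abelian group with $|G| \ge 3$. Then
\[
\max \Delta^* \big( \Bpm(G) \big) = \mathsf a(G)-2 \,.
\]
This is also the largest $d \in \N$ such that, for every $k \in \N$, the $k$-fold sumset of $\{2,2+d\}$ lies in $\Lpm(G)$. In particular, $\Lpm(G)$ determines $\mathsf a(G)$.
\end{theorem}

For example, the maximum is $rn/2-1$ for $G=C_n^r$ with $n$ even, and it is $4$ for $G=C_3 \oplus C_6$.

\begin{theorem} \label{1.2}
For every $M \in \N$, all but finitely many finite abelian groups $G$ with $|G| \le M \exp(G)$ are characterized. Consequently, the proportion of characterized groups among the abelian groups of order at most $x$ tends to $1$ as $x \to \infty$.
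\end{theorem}

Thus, for every finite abelian group $G_1$, the group $G_1 \oplus C_n$ is characterized for all large $n$, without any condition on its rank, on the parity of its order, or on its Davenport constant. We do not solve the Characterization Problem for all groups. For instance, Theorem \ref{1.2} says nothing about $C_n \oplus C_n$. For the unweighted problem we refer to \cite{GS19}, which treats groups of rank two, and to \cite{Zh26}, which treats homocyclic groups.

Our starting point is the method by which Geroldinger and Schmid \cite{GS16} showed that systems of sets of lengths of Krull monoids are rarely closed under set addition. They take a set of lengths $\{2,2+d\}$ with $d$ large, and play its $k$-fold sumsets off against the rigidity of long sets of lengths. In $\Bpm(G)$ these sumsets {\it are} sets of lengths for $d=\mathsf a(G)-2$. The same rigidity now identifies the elements responsible for them, and the group can be read off from the finite patterns that can be attached to them. Section \ref{2} provides the background, and the two theorems are proved in Sections \ref{3} and \ref{4}.

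\section{Context and applications} \label{2}

For $a,b \in \Z$ we write $[a,b]=\{x \in \Z \mid a \le x \le b\}$. For a finite set $L \subset \Z$, let $\Delta(L)$ be the set of differences of consecutive elements of $L$. For a monoid $H$, let $\Delta(H)$ be the union of the sets $\Delta(L)$ with $L \in \mathcal L(H)$. The {\it set of minimal distances} is
\[
\Delta^*(H)=\{ \min \Delta(S) \mid S \subset H \text{ is a divisor-closed submonoid with } \Delta(S) \ne \emptyset \} \,.
\]
Sequences over $G$ are elements of the free abelian monoid with basis $G$, and $|S|$ denotes the number of terms of a sequence $S$. For $G_0 \subset G$, let $\Bpm(G_0)$ consist of those sequences in $\Bpm(G)$ whose terms lie in $G_0$. Atoms, factorizations, and sets of lengths always refer to $\Bpm(G)$, and $|z|$ is the length of a factorization $z$.

\begin{proposition} \label{2.1}
Let $G$ be a finite abelian group.
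\begin{enumerate}
\item $\Bpm(G)$ is finitely generated, and its divisor-closed submonoids are the monoids $\Bpm(G_0)$ with $G_0 \subset G$.
\item If $\Lpm(G)$ contains arbitrarily long arithmetical progressions with difference $d$, then $d$ divides an element of $\Delta^*(\Bpm(G))$.
\item If $G$ is the class group of a quadratic number field, then $\Lpm(G)$ is the system of sets of lengths of the monoid of absolute norms of the nonzero algebraic integers in that field.
\end{enumerate}
\end{proposition}

\begin{proof}
For 1. and 2. see \cite[Section 3]{MOS} and \cite[Corollary 4.3.16]{GHK}. Statement 3. follows from \cite[Theorem 7.1]{BMOS}, because the nontrivial automorphism acts on $G$ by inversion.
\end{proof}

The third statement is not used in the proofs. It shows that the sets of lengths of norms determine $\mathsf a(G)$ for every quadratic field with $|G| \ge 3$, and that they determine the class group itself in the situation of Theorem \ref{1.2}.

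The term $0$ is a prime element of $\Bpm(G)$, and replacing a term by its negative does not change the set of lengths. We call $G_0 \subset G$ {\it reduced} if $0 \notin G_0$ and no two distinct elements of $G_0$ have sum zero. Thus, up to translation, every set of lengths comes from a sequence over a fixed maximal reduced set.

Let $G_0$ be reduced. A sequence is a {\it square} if all its multiplicities are even. The atoms over $G_0$ of length two are the squares $g^2$, and all other atoms are non-squares of length at least three. Every atom $W$ over $G_0$ satisfies
\begin{equation} \label{eq:square}
\{2,|W|\} \subset \mathsf L(W^2)
\end{equation}
(see \cite[Lemma 4.2]{MOS}). A {\it relation} on $G_0$ is a vector $x \in \Z^{G_0}$ with $\sum x_g g=0$. Its length is $\sum |x_g|$, and it is {\it odd} if some $x_g$ is odd. The least length $\mu(G_0)$ of an odd relation equals the least length of a non-square atom over $G_0$. If there is no odd relation, then $\Delta(\Bpm(G_0))=\emptyset$.

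\section{Proof of Theorem \ref{1.1}} \label{3}

Let $|G| \ge 3$, and keep the notation of \eqref{eq:G}. Note that $\mathsf a(G) \ge 3$.

\smallskip
\noindent
{\bf Frames.} A {\it frame} of $G$ is a tuple $(g_0,\ldots,g_s) \in G^{s+1}$ with the following property: $\sum x_ig_i=0$ holds if and only if either $x_i \equiv 0 \pmod{2a_i}$ for all $i$, or $x_i \equiv a_i \pmod {2a_i}$ for all $i$. We identify a frame with the set of its entries and put
\[
U=g_0^{a_0} \cdot \ldots \cdot g_s^{a_s} \,, \qquad T=\bigoplus_{i=0}^s \Z/2a_i\Z \,, \qquad \omega=(a_0,\ldots,a_s) \in T \,.
\]
For $a_0=1$, the sequence $U$ is modelled on the standard example \cite[Theorem 6.6.2]{GHK}, which is the one used in \cite{GS16}. Lower bounds for even order appear in \cite{MOS}, and the main point of this section is the upper bound.

\begin{lemma} \label{3.1}~
\begin{enumerate}
\item $G$ has a frame. Every frame generates a direct summand of $G$ whose complement is isomorphic to $\mathsf Q(G)$.
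\item A frame is a reduced set of $s+1$ elements, and its atoms are $U$ and $g_0^2,\ldots,g_s^2$. Its minimal distance is $\mathsf a(G)-2$, and $\mathsf L(U^{2k})$ is the $k$-fold sumset of $\{2,\mathsf a(G)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Frames correspond to embeddings of $T/\langle \omega \rangle$ into $G$. Since $a_0$ is odd, $\langle \omega \rangle$ has the complement $C_{a_0} \oplus C_{2a_1} \oplus \ldots \oplus C_{2a_s}$ in $T$, so such embeddings exist. The image has the largest invariant factors of $G$. Splitting off an element of maximal order repeatedly, we see that it is a direct summand.

2. Odd relations have length at least $\mathsf a(G) \ge 3$, which gives the first claim. By definition, a plus-minus weighted zero-sum sequence over the frame is a square, or $U$ times a square, and the multiplicity of $g_0$ distinguishes the two cases. A factorization of $B$ containing $U$ exactly $j$ times has length $\big(|B|-j(\mathsf a(G)-2)\big)/2$, and the parity of $j$ is determined by $B$. The remaining claims follow.
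\end{proof}

The next proof compares a chain of subgroups with the invariant factors. It is in the spirit of the work of Klopsch and Lev \cite{KL} on diameters of abelian groups.

\begin{proposition} \label{3.2}
Let $G_0 \subset G$ be a reduced set having an odd relation. Then $\mu(G_0) \le \mathsf a(G)$. If equality holds, then $G_0$ contains a frame. If in addition $\exp(\mathsf Q(G))<\mathsf a(G)/2$, then $G_0$ is a frame.
\end{proposition}

\begin{proof}
Any $s+1$ elements of $G$ have an odd relation, because the subgroup $G_1$ they generate satisfies $|G_1/2G_1| \le 2^s$. So we can choose $\{f_1,\ldots,f_t\} \subset G_0$ with $t \le s+1$ having an odd relation. Let $k_j$ be the order of $2f_j$ modulo $\langle 2f_1,\ldots,2f_{j-1} \rangle$. We number the $f_j$ so that, at each step, $k_j$ is as large as possible. Then $k_1 \ge \ldots \ge k_t$, and there are relations
\begin{equation} \label{eq:triang}
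2k_jf_j+\sum_{i<j}2c_{ij}f_i=0 \qquad (j \in [1,t])
\end{equation}
with $c_{ij} \in \Z$. Subtracting multiples of them for $j=t,t-1,\ldots,1$, we obtain an odd relation $x$ with $|x_j| \le k_j$ for all $j$. Hence $\mu(G_0) \le k_1+\ldots+k_t$.

Put $b_j=a_{s+1-j}$. Since $2G \cong \mathsf Q(G) \oplus C_{a_0} \oplus \ldots \oplus C_{a_s}$, a subgroup of $2G$ with $j \le s+1$ generators has order at most $b_1 \cdots b_j$. Thus $k_1 \cdots k_j \le b_1 \cdots b_j$ for all $j \in [1,t]$. With $k_{t+1}=0$, partial summation gives
\[
\sum_{j=1}^t (b_j-k_j) \ \ge \ \sum_{j=1}^t k_j \log \frac{b_j}{k_j} \ = \ \sum_{j=1}^t (k_j-k_{j+1}) \log \frac{b_1 \cdots b_j}{k_1 \cdots k_j} \ \ge \ 0 \,,
\]
and the first inequality is strict unless $k_j=b_j$ for all $j$. Therefore $\mu(G_0) \le \mathsf a(G)$.

Suppose that equality holds. Then $t=s+1$ and $k_j=b_j$ for all $j$. Moreover, every odd relation with $|x_j| \le k_j$ for all $j$ has $|x_j|=k_j$ for all $j$. Fix such a relation $x$. We show by induction on $j$ that $2k_jf_j=0$. Adding or subtracting \eqref{eq:triang} replaces $x_j$ by $-x_j$ and, for $i<j$, replaces $x_i$ by $x_i \pm 2c_{ij}$. By the induction hypothesis, we may reduce the latter coefficient modulo $2k_i$ to the interval $[-k_i,k_i]$, and the result must be $\pm k_i$. Hence $k_i \t c_{ij}$, and \eqref{eq:triang} yields $2k_jf_j=0$.

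It follows that $\sum k_jf_j=0$ and that $\langle 2f_1,\ldots,2f_t \rangle$ is the direct sum of the groups $\langle 2f_j \rangle$, of orders $k_j$. So, modulo the relations $2k_jf_j=0$, every relation has the form $\sum_{j \in J}k_jf_j=0$. Suppose that $\emptyset \ne J \ne [1,t]$. Then the complement of $J$ gives a relation too, and the one involving $k_t=a_0$ is odd and shorter than $\mathsf a(G)$. This is impossible, whence $(f_t,\ldots,f_1)$ is a frame.

Finally, let $h$ be a further element of $G_0$, and let $o$ be its order modulo $\langle f_1,\ldots,f_t \rangle$. By Lemma \ref{3.1}, $o$ is odd and $o \le \exp(\mathsf Q(G))$. We can write $oh=\sum u_jf_j$ with $|u_j| \le k_j$, and also with $|u_j|$ replaced by $k_j-|u_j|$ for all $j$. This gives an odd relation of length at most $o+\mathsf a(G)/2$, and so $o \ge \mathsf a(G)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.1}]
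By Proposition \ref{2.1}.1, every minimal distance has the form $\min \Delta(\Bpm(G_0))$, and we may take $G_0$ to be reduced. By \eqref{eq:square} and Proposition \ref{3.2}, it is at most $\mu(G_0)-2 \le \mathsf a(G)-2$. Lemma \ref{3.1} shows that this value is attained and that all $k$-fold sumsets of $\{2,\mathsf a(G)\}$ lie in $\Lpm(G)$. By Proposition \ref{2.1}.2, no larger difference has this property.
\end{proof}

\section{Proof of Theorem \ref{1.2}} \label{4}

We write $d=\mathsf a(G)-2$ and $\mathsf b(G)=a_0+\ldots+a_{s-1}$. The objects attached to a second group $G'$ carry a prime.

The plan is as follows. Over $G'$ we multiply a few prescribed terms by a high power of $U'$. The resulting set of lengths occupies few residue classes modulo $d$. Hence any sequence over $G$ with the same set of lengths consists of a frame and boundedly many further terms (Lemma \ref{4.2}). Three choices of the prescribed terms then compare $\mathsf b(G')$ with $\mathsf b(G)$, the group $\mathsf Q(G')$ with $\mathsf Q(G)$, and the $a_i'$ with the $a_i$. Periods of long sets of lengths were used to separate groups already in \cite{GS19}.

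\smallskip
\noindent
{\bf Blocks and completions.} Suppose that $d \ge 2$. Fix a frame and a decomposition $G=Q \oplus \langle g_0,\ldots,g_s \rangle$, and let $\pi$ be the projection onto $Q$. A {\it lift} of $h \in G$ is an element $x \in T$ with $h-\pi(h)=\sum x_ig_i$. Every $h$ has two lifts, and they differ by $\omega$. We represent $x_i$ by an integer in $[-a_i+1,a_i]$ and set
\[
\|x\|=\sum_{i=0}^s |x_i| \,, \qquad X(x)=\prod_{i=0}^s g_i^{|x_i|} \,.
\]
The triangle inequality holds in each coordinate. We have $X(x)X(x+\omega)=U$, and hence $\|x\|+\|x+\omega\|=d+2$.

We say that $B \in \Bpm(G)$ is {\it framed with core} $A=h_1 \cdot \ldots \cdot h_m$ if the following hold: no $h_t$ lies in $\{0,\pm g_0,\ldots,\pm g_s\}$, and $B=AC$ for a sequence $C$ over the frame containing each $g_i$ at least $(2m+1)a_s$ times.

A {\it signing} is a vector $\eps \in \{-1,1\}^m$ with $\sum \eps_t\pi(h_t)=0$. A {\it block} of $\eps$ is a nonempty set $I \subset [1,m]$ with $\sum_{t \in I}\eps_t\pi(h_t)=0$. It is {\it minimal} if it contains no other block of $\eps$. Let $\eps_I$ be the vector obtained from $\eps$ by setting the entries outside $I$ equal to zero. Let $x=x(\eps_I)$ be a lift of $\sum_{t \in I}\eps_th_t$ of least norm, so that $\|x\| \le d/2+1$. We call $\|x\|$ the {\it norm} of the block. With $h_I=\prod_{t \in I}h_t$, we call
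\[
h_IX(x) \qquad \text{and} \qquad h_IX(x+\omega)
\]
its {\it short} and its {\it long completion}. Both lie in $\Bpm(G)$.

\begin{lemma} \label{4.1}
Let $B$ be framed with core $h_1 \cdot \ldots \cdot h_m$.
\begin{enumerate}
\item Every factorization of $B$ consists of atoms $g_i^2$, copies of $U$, and one completion of each member of a partition of $[1,m]$ into blocks of some signing.
\item Choose such a partition, a completion of each block, and $j \in [0,m]$. Then $B$ is the product of these completions, of $U^{j+\eta}$ with $\eta \in \{0,1\}$, and of a square over the frame. Exchanging one completion for the other one changes $\eta$.
\item Suppose that the $h_t$ have lifts $\tilde h_t$ with $\sum \|\tilde h_t\| \le d/2$. Then the total number of long completions and copies of $U$ has the same parity in all factorizations of $B$.
\item The short completion $W$ of a minimal block is an atom. If the block has norm $\|x\| \ge 1$, then its long completion is an atom too, and $\{2,1+\|x\|\} \subset \mathsf L(WU)$.
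\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $W=h_I\prod g_i^{w_i} \in \Bpm(G)$ with $I \ne \emptyset$. There are signs with $\sum_{t \in I}\eps_th_t=\sum u_ig_i$, where $|u_i| \le w_i$ and $u_i \equiv w_i \pmod 2$. So $W$ is the product of $h_IX(u)$ and a square, and the square is trivial if $W$ is an atom. The signs belonging to the atoms of a factorization together form a signing.

2. and 3. Fix lifts $\tilde h_t$. Each completion has the form $h_IX(\sum_{t \in I}\eps_t\tilde h_t+\eta_I\omega)$ with $\eta_I \in \{0,1\}$. Modulo $2$, its vector of frame multiplicities is $\sum_{t \in I}\tilde h_t+\eta_I\omega$. Consider any factorization of $B$, and let $\eta_B$ be the sum of the $\eta_I$ and the number of copies of $U$. By 1., the vector of frame multiplicities of $B$ is congruent to $\sum_t \tilde h_t+\eta_B\omega$ modulo $2$. Since $a_0$ is odd, the parity of $\eta_B$ depends only on $B$. This proves 2. Under the hypothesis of 3., $\eta_I=1$ holds precisely for the long completions.

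4. Let $I$ be a minimal block of $\eps$, and let $h_IX(y)=W_1W_2$ be a completion written as a product of two nontrivial elements of $\Bpm(G)$. Combine the signs belonging to $W_1$ and $W_2$. Since $|Q|$ is odd, the set of indices in $I$ where they differ from $\eps$ is empty or a block of $\eps$. Thus they agree with $\pm\eps$ on $I$. By minimality, one factor, say $W_1$, contains all of $h_I$. As in 1., $W_1$ is a square times one of the two completions, and this must be $h_IX(y+\omega)$. The multiplicity of $g_0$ now shows that $W_2$ is not a square. Hence $W_2$ contains $U$, and $y=\omega$. The last claim follows from $WU=h_IX(x+\omega) \cdot X(x)^2$.
\end{proof}

\noindent
{\bf Width and period.} Let $\gamma \le d/2$. A framed sequence $B$ with core $A$ has {\it width at most} $\gamma$ if it satisfies the following two conditions.
\begin{itemize}
\item[(W1)] For each partition of $[1,m]$ into blocks of a signing, the norms of the blocks have sum at most $\gamma$.
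\item[(W2)] The number $\lambda(z)$ of {\it long atoms} (that is, long completions and copies of $U$) has the same parity for all factorizations $z$ of $B$.
\end{itemize}
By (W1), short and long completions are distinguished by their number of frame terms, and $x(\eps_I)$ is additive on disjoint blocks. For a factorization $z$, let $\mathsf w(z)$ be the sum of the contributions of its completions, where a short completion contributes $\|x\|-2$ and a long one contributes $-\|x\|$. Summing $|W|-2$ over the atoms $W$ of $z$, we obtain
\begin{equation} \label{eq:length}
|B|-2|z|=m+\mathsf w(z)+d\lambda(z) \,, \qquad \text{where} \quad -\gamma-2m \le \mathsf w(z) \le \gamma \,.
\end{equation}
Let $P(A)$ be the set of all values $\mathsf w(z)$. By Lemma \ref{4.1}, it does not depend on the multiplicities of the frame terms, and $|P(A)| \le (4m)^m$ for $m \ge 1$. By (W2), the sets $-2\mathsf L(B)$ and $P(A)$ agree modulo $2d$ up to translation.

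\smallskip
\noindent
{\bf Tests.} Let $G'$ be a group with $\mathsf a(G')=d+2$, and fix a frame of $G'$. Choose $p_1,\ldots,p_N \in Q'$ with sum zero, and $\tilde h_1',\ldots,\tilde h_N' \in T'$, each of norm at least $2$, with $\gamma'=\sum \|\tilde h_j'\| \le d/2$. Let $h_j' \in G'$ have projection $p_j$ and lift $\tilde h_j'$. We call $A'=h_1' \cdot \ldots \cdot h_N'$ a {\it test} of length $N$ and weight $\gamma'$. We set
\[
B_\nu'=A' \, X'(\tilde h_1'+\ldots+\tilde h_N') \, (U')^{2\nu} \,.
\]
For large $\nu$, this sequence is framed with core $A'$. By Lemma \ref{4.1}.3, it has width at most $\gamma'$, and $\lambda$ is even on its factorizations.

\begin{lemma} \label{4.2}
Let $M,N,\gamma' \in \N$, put $m_0=4M(4N)^N+4M^2$, and let $d$ be large in terms of $M,N,\gamma'$. Suppose that
\begin{equation} \label{eq:hyp}
\mathsf a(G)=\mathsf a(G')=d+2 \,, \qquad \Lpm(G') \subset \Lpm(G) \,, \qquad |\mathsf Q(G)| \le M \,.
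\end{equation}
Let $A'$ be a test over $G'$ of length $N$ and weight $\gamma'$. Then, for a suitable frame of $G$, there is a framed sequence $B$ of width at most $\gamma'+N+m_0$ whose core $A$ has at most $m_0$ terms, such that $P(A)$ is a translate of $P(A')$ and $\mathsf L(B)$ is a translate of $\mathsf L(B_\nu')$ for some large $\nu$.
\end{lemma}

\begin{proof}
Put $L_\nu=\mathsf L(B_\nu')$ and $\gamma_1=\gamma'+N$, so that $4\gamma_1<d$. By \eqref{eq:length}, $L_\nu$ meets at most $(4N)^N$ classes modulo $d$, and
\begin{equation} \label{eq:narrow}
L_\nu-L_\nu \subset [-\gamma_1,\gamma_1]+d\Z \,.
\end{equation}
In particular, the image of $L_\nu$ in $\Z/d\Z$ contains no coset of a nontrivial subgroup. We proceed in three steps.

\smallskip
\noindent
STEP 1: \, The frame.

Choose sequences $B_\nu$ over a fixed reduced subset of $G$ such that $\mathsf L(B_\nu)$ is a translate of $L_\nu$. After passing to a subsequence, each multiplicity in $B_\nu$ is either constant, or increases to infinity with constant parity. Let $G_0$ be the set of elements of the second kind. Then $B_\nu$ is the product of a fixed element of $\Bpm(G)$ and a square over $G_0$ whose multiplicities tend to infinity.

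If $G_0$ had no odd relation, then each factorization of $B_\nu$ would contain only boundedly many atoms of length different from two. Then $\max L_\nu-\min L_\nu$ would be bounded, whereas it is at least $\nu d$. So there are non-square atoms $W$ over $G_0$. For each of them, \eqref{eq:square} shows that $L_\nu$ eventually contains a translate of the $d$-fold sumset of $\{2,|W|\}$. Modulo $d$, this sumset is a coset of the subgroup generated by $|W|-2$. Hence $d$ divides $|W|-2$, and $\mu(G_0) \ge \mathsf a(G)$. By Proposition \ref{3.2}, $G_0$ is a frame. For large $\nu$, the sequence $B=B_\nu$ is therefore framed, with a core $A=h_1 \cdot \ldots \cdot h_m$ independent of $\nu$.

\smallskip
\noindent
STEP 2: \, We have $m \le m_0$.

After changing signs of terms, we may assume that $\sum \pi(h_t)=0$. For each $q \in Q$, of order $o$ say, we divide the indices $t$ with $\pi(h_t)=q$ into bundles. These have size $1$ if $q=0$ and size $4o$ otherwise. Fewer than $4M^2$ indices are left over, and they form a block or the empty set. We claim that each bundle can be re-signed and partitioned into blocks so that the product of their short completions, multiplied by $U$ if necessary, has two lengths that are incongruent modulo $d$.

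If $q=0$, then the bundle is a minimal block of norm in $[2,d/2+1]$, and Lemma \ref{4.1}.4 applies. Let $q \ne 0$. Any two indices of the bundle, taken with opposite signs, form a minimal block. Suppose that the bundle carries three distinct elements. The frame has no odd relation of length at most three, so two of these elements have a difference outside $\{0,\pm g_0,\ldots,\pm g_s\}$. We split the bundle into pairs, including this one, and apply Lemma \ref{4.1}.4 again. Otherwise, some element $h$ occurs $2o$ times in the bundle. The short completion $W$ of $h^o$ is an atom with $3 \le |W| \le M+d/2+1<d+2$. We use $W^2$ and \eqref{eq:square}, and pair off the other indices. This proves the claim.

By Lemma \ref{4.1}.2, $\mathsf L(B)$ contains a translate of a sumset with one summand for each bundle, and each summand consists of two integers that are incongruent modulo $d$. Since no coset of a nontrivial subgroup can appear, each summand increases the number of residue classes. Thus there are fewer than $(4N)^N$ bundles, and $m \le m_0$.

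\smallskip
\noindent
STEP 3: \, The width.

Take a partition of $[1,m]$ into minimal blocks of a signing, and let $n_1,\ldots,n_u$ be the nonzero norms. By Lemma \ref{4.1}.2 and \ref{4.1}.4, every partial sum of $(n_1-1)+\ldots+(n_u-1)$ is a difference of two elements of $\mathsf L(B)$. Each summand lies in $[0,d/2]$, so \eqref{eq:narrow} shows inductively that all partial sums are at most $\gamma_1$. Every partition into blocks can be refined to one into minimal blocks. Hence (W1) holds with $\gamma=\gamma_1+m_0$, by the triangle inequality.

The derivation of \eqref{eq:length} used only (W1). Since $d$ is large, \eqref{eq:length} and \eqref{eq:narrow} together imply (W2). Finally, $P(A)$ and $P(A')$ agree modulo $2d$ up to translation. Both lie in intervals that are short compared with $d$, so they are translates of each other in $\Z$.
\end{proof}

If $\mathsf b(G)$ is bounded, then the last coordinate of $T$ determines $P(A)$ up to a bounded error. We shall use the following consequence of the finiteness of $\{-1,0,1\}^m$. There is a constant $K(m)$ such that the linear relations among any set of vectors in $\{-1,0,1\}^m$ are spanned by integer relations whose coefficients have absolute values summing to at most $K(m)$.

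\begin{lemma} \label{4.3}
Let $\mathsf b(G) \le M$, and let $B$ be framed of width at most $\gamma$, with a core of $m$ terms. Suppose that $d$ is large in terms of $M,m,\gamma$.
\begin{enumerate}
\item There is a linear form $\Gamma$ on $\Q^m$ such that, for every block $I$ of every signing $\eps$, $\Gamma(\eps_I)$ is the last coordinate of $x(\eps_I)$.
\item Every factorization $z$ of $B$ arises from a signing $\eps$ such that $\Gamma(\eps_I) \ge 0$ for its short completions and $\Gamma(\eps_I) \le 0$ for its long completions. We call $\eps$ an {\it orientation} of $z$. It satisfies $|\mathsf w(z)-\Gamma(\eps)| \le m(M+2)$.
\item Every signing is an orientation of a factorization all of whose blocks are minimal.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The last coordinate of $x(\eps_I)$ has absolute value at most $\gamma$. Modulo $a_s$, it is a linear function of $\eps_I$. Since $a_s \ge d+2-M>K(m)\gamma$, it respects all linear relations among the vectors $\eps_I$.

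2. Reversing all signs on a block changes neither of its completions, so an orientation exists. The estimate follows from $|\Gamma(\eps_I)| \le \|x(\eps_I)\| \le |\Gamma(\eps_I)|+M$.

3. Partition $[1,m]$ into minimal blocks. Take the short completion if $\Gamma(\eps_I) \ge 0$ and the long one otherwise, and apply Lemma \ref{4.1}.
\end{proof}

The set of values of $\Gamma$ on signings is symmetric about zero. So Lemma \ref{4.3} implies that
\begin{equation} \label{eq:centre}
|\max P(A)+\min P(A)| \le 2m(M+2) \,.
\end{equation}

\begin{proposition} \label{4.4}
For every $M \in \N$ there is an $M' \ge M$ with the following property. If $d$ is large in terms of $M$, if \eqref{eq:hyp} holds, and if $\mathsf b(G) \le M$, then $\mathsf b(G') \le M'$.
\end{proposition}

\begin{proof}
In this proof, $O(1)$ denotes quantities bounded in terms of $M$ alone. Let $\beta \ge M$ be large in terms of $M$, and assume that $\mathsf b(G') \ge 3\beta$. Then there are two disjoint sets of indices, on each of which the $a_i'$ have sum at least $\beta$. Indeed, if $a_i' \ge \beta$ for some $i<s'$, we take $\{i\}$ and $\{s'\}$. Otherwise we take an initial segment with sum in $[\beta,2\beta-1]$ and its complement. So we can choose $\tilde h_1',\tilde h_2' \in T'$ of norm $\beta$ with disjoint supports. Let $A'$ be the associated test with $p_1=p_2=0$.

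The short completion of $\{1,2\}$ is not an atom, and the long one contributes $-2\beta$. Hence $P(A')=\{-2\beta,-2,2\beta-4\}$. A factorization of $B_\nu'$ has either $\lambda=0$ and $\mathsf w=2\beta-4$, or $\lambda \ge 2$. By \eqref{eq:length}, the two largest elements of $\mathsf L(B_\nu')$ differ by at least $d-2\beta$.

Let $B$ and $A$ be given by Lemma \ref{4.2}, and let $\gamma$ be the bound for the width. Then $m=O(1)$, and by \eqref{eq:centre} the translation from $P(A')$ to $P(A)$ is $O(1)$. By Lemma \ref{4.3}, there are signings $\eps$ and $\eps^*$ with $\Gamma(\eps)=O(1)$ and $\Gamma(\eps^*)=2\beta+O(1)$.

The short completion of the block $[1,m]$ of $\eps$ has $O(1)$ terms. Factoring it into atoms and using Lemma \ref{4.1}.2, we obtain a factorization $z_1$ of $B$ with $\lambda(z_1) \le 1$ and $\mathsf w(z_1)=O(1)$. Next, take the short completions of a partition into minimal blocks of $\eps^*$. This gives a factorization $z_2$ with $\lambda(z_2) \le 1$ and $\mathsf w(z_2) \ge 2\beta-O(1)$.

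By (W2), $\lambda(z_1)=\lambda(z_2)$, and this is the least value of $\lambda$. Now \eqref{eq:length} shows that $|z_1| \ne |z_2|$ and that both lengths are at least $\max \mathsf L(B)-\gamma-m$. For large $d$, this contradicts the gap found above. Thus we can take $M'=3\beta$.
\end{proof}

To recover $\mathsf Q(G)$, we need the fact that a long sequence is essentially determined by the linear structure of its zero-sum subsets. We identify a subset $J$ with its indicator vector $\one_J$, and we denote the unit vectors by $e_t$.

\begin{lemma} \label{4.5}
For every $M \in \N$ there is an $R \ge 2$ with the following property. Let $Q$ and $Q'$ be abelian groups of odd order with $|Q| \le M$. Let $Y=-Y \subset Q' \setminus \{0\}$ with $|Y| \le M+1$. Let $p_1,\ldots,p_N$ be a list containing each element of $Y$ exactly $R$ times, and otherwise only zeros. Let $q_1,\ldots,q_m \in Q$ have sum zero, and put
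\[
\mathcal Z=\Big\{J \subset [1,m] \, \Big| \, \sum_{t \in J}q_t=0\Big\} \,, \qquad \mathcal Z'=\Big\{J \subset [1,N] \, \Big| \, \sum_{j \in J}p_j=0\Big\} \,.
\]
Suppose that a linear map $\phi \colon \Q^m \to \Q^N$ maps $\mathcal Z$ onto $\mathcal Z'$.
\begin{enumerate}
\item $\langle Y \rangle$ is a homomorphic image of a subgroup of $Q$.
\item If $|\langle Y \rangle|=|Q|$, then $m \ge N$, and there are an isomorphism $\psi \colon Q \to \langle Y \rangle$ and a renumbering of $[1,m]$ with the following properties. For $t \le N$ we have $\phi(e_t)=e_t$ and $\psi(q_t)=p_t$. For $t>N$ we have $\phi(e_t)=0$ and $q_t=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\rho=3M^2+(M+1)\log_2(2R+1)$, and choose $R$ so that $R \ge 2\rho+M(M+2)$. Let $e=\exp(Q)$. Call $t \in [1,m]$ {\it frequent} if the value $q_t$ occurs at least $3e$ times. Fewer than $3M^2$ indices are not frequent.

1. We first show that, for frequent $t$, the vectors $\phi(e_t)$ are indicator vectors of pairwise disjoint sets $S_t$. Fix $j \in [1,N]$, and give $t$ the weight $\phi(e_t)_j$. Every member of $\mathcal Z$ has weight $0$ or $1$. Let $w_1 \le \ldots \le w_v$, where $v \ge 3e$, be the weights of the indices carrying a fixed value. Any $e$ of these indices form a member of $\mathcal Z$. Thus $w_1+\ldots+w_e \ge 0$, and so $w_e \ge 0$. The $2e$ largest weights have sum at most $1$, whence $w_{v-2e+1}+\ldots+w_{v-e}=0$. Together, these facts give $w_1=\ldots=w_{v-e}=0$. So every frequent index can be completed to a member of $\mathcal Z$ by $e-1$ indices of weight zero, and for two frequent indices this can be done disjointly. Hence frequent indices have weight $0$ or $1$, and at most one of them has weight $1$.

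Let $u$ be the number of frequent $t$ with $S_t \ne \emptyset$. Then $|\mathcal Z'| \le 2^{u+3M^2}$. On the other hand, counting the sets that contain $y$ and $-y$ equally often for each $y \in Y$, we get $|\mathcal Z'| \ge 2^N(2R+1)^{-|Y|}$. Therefore $u \ge N-\rho$. Since the $S_t$ are disjoint, at least $N-2\rho$ of them are singletons. We call the corresponding $t$ {\it simple}.

By the choice of $R$, for each $y \in Y$ there are an element $\bar y \in Q$ and $e+2$ simple indices $t$ such that $q_t=\bar y$ and $S_t=\{j\}$ with $p_j=y$. We call these indices {\it selected}. Suppose that $\sum_y n_y\bar y=0$ with all $n_y \in [0,e]$. Applying $\phi$ to a corresponding set of selected indices, we obtain $\sum_y n_yy=0$. In particular, $ey=0$ for all $y \in Y$. It follows that $\bar y \mapsto y$ extends to an epimorphism $\psi \colon \langle \bar y \mid y \in Y \rangle \to \langle Y \rangle$.

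2. Now $\psi$ is an isomorphism defined on $Q$. Let $t \in [1,m]$ and $j \in [1,N]$. There is a set $J$ of selected indices with $t \notin J$, $j \notin \phi(J)$, and $J \cup \{t\} \in \mathcal Z$. Since $\phi(J)+\phi(e_t) \in \mathcal Z'$, we get $\phi(e_t)_j \in \{0,1\}$. Thus $\phi(e_t)=\one_{S_t}$ for some set $S_t$, now for every $t$. The same relation shows that $\sum_{j \in S_t}p_j=\psi(q_t)$.

The sets $S_t$ are disjoint because $[1,m] \in \mathcal Z$, and they cover $[1,N]$ because $[1,N] \in \mathcal Z'$. For any distinct $j,j' \in [1,N]$, some member of $\mathcal Z'$ contains $j$ but not $j'$. So $|S_t| \le 1$ for all $t$, and the assertion follows.
\end{proof}

\begin{proposition} \label{4.6}
Let $M \in \N$, and let $d$ be large in terms of $M$. Suppose that \eqref{eq:hyp} holds and that $\mathsf b(G),\mathsf b(G') \le M$.
\begin{enumerate}
\item $\mathsf Q(G')$ is a homomorphic image of a subgroup of $\mathsf Q(G)$.
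\item If $|\mathsf Q(G')|=|\mathsf Q(G)|$ and $q \in \{a_0',\ldots,a_{s'-1}'\}$, then
\[
\sum_{i<s',\ a_i' \ge q} a_i' \ \le \sum_{i<s,\ a_i \ge q} a_i \,.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We use the same kind of test for both statements. Let $Y \subset Q'$, $R$, and $p_1,\ldots,p_N$ be as in Lemma \ref{4.5}, where the zeros are $p_1,\ldots,p_k$ and $k \le M+1$. Then $N$ is bounded in terms of $M$. Below, $O(1)$ denotes quantities bounded in terms of $M$ alone. We choose an integer $\Theta$ that is large in terms of $M$, and we take $d$ large in terms of $\Theta$. Put
\[
c_j=\Theta^{N+1}+\Theta^j \quad \text{for} \ j \in [1,N] \,, \qquad c=(c_1,\ldots,c_N) \,.
\]
Then $c_j<2c_l$ for all $j,l$. Moreover, the scalar product satisfies $|\langle v,c \rangle| \ge \Theta/2$ for every nonzero $v \in \Z^N$ with entries $O(1)$.

Let $y \in T'$ have last coordinate zero. Let $\tilde h_j'$ have last coordinate $c_j$, and let its other coordinates be those of $y$ if $j \le k$, and zero if $j>k$. For the resulting test $A'$, the linear form of Lemma \ref{4.3} can be taken to be $\langle \cdot,c \rangle$.

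Let $B$ and $A=h_1 \cdot \ldots \cdot h_m$ be given by Lemma \ref{4.2}, with linear form $\Gamma$. Note that $m=O(1)$, since $m_0$ does not depend on $\Theta$. By \eqref{eq:centre}, $P(A)=P(A')+\tau$ with $\tau=O(1)$. We change the signs of the $h_t$ so that $\one=(1,\ldots,1)$ is a signing on which $\Gamma$ is maximal, and we put $q_t=\pi(h_t)$. Since $|Q|$ and $|Q'|$ are odd, the signings of $A$ are the vectors $2 \cdot \one_J-\one$ with $J \in \mathcal Z$, and those of $A'$ are obtained in the same way from $\mathcal Z'$.

By Lemma \ref{4.3}, each value of $\Gamma$ on a signing of $A$ is within $O(1)$ of a value of $\langle \cdot,c \rangle$ on a signing of $A'$, and conversely. In particular, the maximal values agree up to $O(1)$. Thus there is a unique map $\phi \colon \mathcal Z \to \mathcal Z'$ with
\begin{equation} \label{eq:phi}
\Gamma(\one_J)=\langle \one_{\phi(J)},c \rangle+O(1) \qquad \text{for all} \ J \in \mathcal Z \,,
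\end{equation}
and it is surjective. By the choice of $c$, the map $\phi$ respects all integer relations of size at most $K(m)$ among the vectors $\one_J$. So it extends to a linear map, and Lemma \ref{4.5} applies.

\smallskip
1. We take $k=0$. If $|Q'|>|Q|$, then we can choose $Y$ with $|Y|=|Q|+1$, which contradicts Lemma \ref{4.5}.1. So $|Q'| \le |Q|$. If $Q'$ is nontrivial, the choice $Y=Q' \setminus \{0\}$ gives the assertion.

\smallskip
2. We take $Y=Q' \setminus \{0\}$ and $k=q+1$. We set $y_i=a_i'/q$ if $i<s'$ and $a_i' \ge q$, and $y_i=0$ otherwise. We number the $h_t$ as in Lemma \ref{4.5}.2, so that $q_1=\ldots=q_k=0$.

For $J \in \mathcal Z'$, let $P_J$ be the set of values $\mathsf w(z)$, where $z$ runs over the factorizations of $B$ having an orientation $2 \cdot \one_I-\one$ with $\phi(I)=J$. Define $P_J'$ in the same way for $B_\nu'$, with $\phi$ replaced by the identity. Both sets lie within $O(1)$ of $\langle 2 \cdot \one_J-\one,c \rangle$, and these numbers are far apart for different $J$. Therefore
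\[
P_J=P_J'+\tau \qquad \text{for all} \ J \in \mathcal Z' \,.
\]
We continue in four steps.

\smallskip
\noindent
STEP 1: \, For each $j \in [1,k]$, the set $P_{\{j\}}'$, and hence $P_{\{j\}}$, is a singleton.

Consider a factorization of $B_\nu'$ whose orientation has the entry $+1$ at $j$ only. A block $J$ not containing $j$ has a long completion and contains at most $q$ indices from $[1,k]$. So it contributes $-\sum_{l \in J}\|\tilde h_l'\|$. Let $I$ be the block containing $j$.

Suppose that the completion of $I$ is long. Since $p_j=0$, the set $I \setminus \{j\}$ is a block. Put $x'=\sum_{l \in I \setminus \{j\}}\tilde h_l'$ and $x=x'-\tilde h_j'$. The last coordinate of $x$ is non-negative, and the completion is $h_I'X'(x+\omega')$. If $I \setminus \{j\}$ meets $[1,k]$, then
\[
X'(x+\omega')=X'(x'+\omega') \, X'(\tilde h_j') \,.
\]
If it does not, then
\[
X'(x+\omega')=X'(x'+\tilde h_j'+\omega') \, (g_{s'}')^{2c_j} \,.
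\]
In both cases the completion is not an atom, a contradiction.

So the completion of $I$ is short, and $c_j \ge \sum_{l \in I \setminus \{j\}}c_l$. Hence $I=\{j\}$, or $I=\{j,l\}$ with $p_l=0$, that is, with $l \le k$. In both cases $I$ contributes $\|\tilde h_j'\|-2-\sum_{l \in I \setminus \{j\}}\|\tilde h_l'\|$. Thus $\mathsf w$ does not depend on the factorization.

\smallskip
\noindent
STEP 2: \, We have $m=N$.

Assume that there is an index $t>N$. Since $q_t=0$, the set $\{t\}$ is a minimal block, of norm at least $2$. Take a factorization with minimal blocks whose value lies in $P_{\{1\}}$, and exchange the completion of $\{t\}$. As $\phi(e_t)=0$, we obtain a second value in $P_{\{1\}}$, contradicting STEP 1.

So $\phi$ is the identity. Twice the vector $\eps_I$ of a block is a difference of two signings, and hence \eqref{eq:phi} yields
\begin{equation} \label{eq:tags}
\Gamma(\eps_I)=\langle \eps_I,c \rangle+O(1) \qquad \text{for every block $I$ of every signing $\eps$} \,.
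\end{equation}

\smallskip
\noindent
STEP 3: \, The long completion $W$ of any block $J$ of the signing $\one$ is an atom.

By Lemma \ref{4.1}.2, each factorization of either completion of $J$ extends to a factorization of $B$. We use the same atoms for the complement of $J$ in both cases, and then the two values of $\eta$ differ. A factorization of the short completion contains no long atom. So, by (W2), each factorization of $W$ contains a long atom $V$.

The multiplicity of $g_s$ in $W$ is $a_s-\Gamma(\one_J)<a_s$. Hence $V \ne U$, and $V$ is the long completion of a block $I \subset J$ of some signing $\eps$, with $|\Gamma(\eps_I)| \ge \Gamma(\one_J)$. By \eqref{eq:tags}, this forces $\eps_I=\pm\one_J$, so that $V=W$. The same argument applies to $B_\nu'$.

\smallskip
\noindent
STEP 4: \, The diameter of $P_\emptyset$.

For nonempty $J \in \mathcal Z$ put $x_J=x(\one_J)$, and let $x_\emptyset=0$. By \eqref{eq:tags}, a factorization with orientation $-\one$ has only long completions. Together with STEP 3, this shows that $P_\emptyset$ consists of the numbers $-\sum_J\|x_J\|$, where $J$ runs through a partition of $[1,N]$ into members of $\mathcal Z$. The same description holds for $P_\emptyset'$.

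In $P_\emptyset'$, we compare two partitions which differ only in that one contains the block $[1,k]$ and the other its $k$ singletons. Since $\|(q+1)y\|=(q-1)\|y\|$, we get
\begin{equation} \label{eq:lower}
\max P_\emptyset'-\min P_\emptyset' \ \ge \ 2\|y\| \ = \ \frac{2}{q}\sum_{i<s',\ a_i' \ge q}a_i' \,.
\end{equation}

Now we turn to $P_\emptyset$. Write $u_j=x_{\{j\}}$ for $j \in [1,k]$ and $u_0=x_{[k+1,N]}$. Suppose that a partition contains $\{j\}$ for some $j \in [1,k]$. Exchanging the completion of $\{j\}$ adds $2\|u_j\|-2$ to its value and gives an element of $P_{\{j\}}$. By STEP 1, all partitions containing $\{j\}$ therefore have the same value, namely $-\sum_{l=0}^k\|u_l\|$. This has two consequences.

First, every partition can be refined by splitting off $\{1\}$. So the triangle inequality gives
\[
\max P_\emptyset-\min P_\emptyset \ \le \ \sum_{l=0}^k\|u_l\|-\Big\|\sum_{l=0}^k u_l\Big\| \ = \ \sum_{i=0}^s \delta_i \,,
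\]
where $\delta_i$ is the contribution of the $i$th coordinate. By \eqref{eq:tags}, the last coordinates of the $u_l$ are non-negative, and by (W1) their sum is less than $a_s$. Thus $\delta_s=0$.

Second, the partition of $[1,N]$ into $\{j\}$ and its complement shows that
\[
\Big\|\sum_{l \ne j}u_l\Big\|=\sum_{l \ne j}\|u_l\| \qquad \text{for every} \ j \in [1,k] \,.
\]
This equality then holds in each coordinate. Fix $i<s$, and let $\xi$ be the least absolute value of the $i$th coordinates of $u_1,\ldots,u_k$, attained at $u_j$ say. The equality for this $j$ gives $\delta_i \le 2\xi$ and $q\xi \le a_i$. Hence $\delta_i \le 2\lfloor a_i/q \rfloor$, and
\[
\max P_\emptyset-\min P_\emptyset \ \le \ \frac{2}{q}\sum_{i<s,\ a_i \ge q}a_i \,.
\]
Since $P_\emptyset=P_\emptyset'+\tau$, comparison with \eqref{eq:lower} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.2}]
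Let $|G| \le M\exp(G)$. By \eqref{eq:G}, we have $|\mathsf Q(G)| \le M$, $\mathsf b(G) \le M$, and $\mathsf a(G) \ge \exp(G)/2$. After discarding finitely many groups, we may thus assume that $d=\mathsf a(G)-2$ is large in terms of $M$.

Suppose that $\Lpm(G')=\Lpm(G)$. Then $|G'| \ge 3$, and Theorem \ref{1.1} gives $\mathsf a(G')=\mathsf a(G)$. Proposition \ref{4.4} gives $\mathsf b(G') \le M'$, and Proposition \ref{4.6}.1, applied with $M'$, gives $|\mathsf Q(G')| \le |\mathsf Q(G)|$. So Proposition \ref{4.6} also applies with the roles of $G$ and $G'$ reversed. It follows that $\mathsf Q(G') \cong \mathsf Q(G)$.

For $q \in \N$, let $F'(q)$ and $F(q)$ denote the left and the right side of the inequality in Proposition \ref{4.6}.2. If $F'(q)>0$, let $q^*$ be the least $a_i' \ge q$ with $i<s'$. Then
\[
F'(q)=F'(q^*) \le F(q^*) \le F(q) \,.
\]
Thus $F' \le F$, and by symmetry $F'=F$. Since $F(q)-F(q+1)$ is $q$ times the number of $i<s$ with $a_i=q$, we obtain $s'=s$ and $a_i'=a_i$ for all $i<s$. Finally, $\mathsf a(G')=\mathsf a(G)$ gives $a_s'=a_s$, and hence $G' \cong G$.

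It remains to prove the density statement. There are at least $\lfloor x \rfloor$ abelian groups of order at most $x$. Each of them has the form $G_1 \oplus C_n$ with $\exp(G_1) \t n$, and a given $G_1$ occurs at most $x/(|G_1|\exp(G_1))$ times. Summing over all isomorphism classes of finite abelian groups, we have
\[
\sum_{G_1}\frac{1}{|G_1|\exp(G_1)} \ \le \ \prod_{p \ \text{prime}} \Big(1+\frac1p\Big(\prod_{i \ge 1}(1-p^{-i})^{-1}-1\Big)\Big) \ < \ \infty \,.
\]
Given $\epsilon>0$, we can therefore choose $M$ such that at most $\epsilon x$ groups of order at most $x$ have $|G_1|>M$. All but finitely many of the remaining groups are characterized.
\end{proof}

\end{document}
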